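\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rb}{\overline{\R}}
\newcommand{\Hb}{\overline{\HH}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\interro}{\mathord{\textnormal{\textinterrobang}}}

\begin{document}

\title[Limit laws for reduced random walks]{Explicit Limit Laws for Reduced Random Walks in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

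\begin{abstract}
Defant and Lee showed that Lam's reduced random walk in a hyperbolic triangle group converges to the boundary, and they computed the distribution function of the limit for $PGL_2(\Z)$ with uniform steps. We compute it for every non-elementary hyperbolic polygon reflection group, cocompact or not, and for arbitrary step probabilities. When these probabilities are rational, every arc between two hyperbolic or parabolic fixed points has rational measure. For uniform steps in a triangle group, we determine when the distribution function maps a cusp orbit onto the dyadic rationals. This proves the irrationality conjecture of Defant and Lee on their interrobang function. We also show that wall-crossing probabilities are rational functions of the step probabilities in every Coxeter group of finite rank.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Random walks on hyperbolic polygon groups}
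Let $\Delta$ be a convex polygon with $n$ sides in the upper half-plane $\HH$, all of whose angles are submultiples of $\pi$. We allow ideal vertices and infinite area. The reflections $s_1,\dots,s_n$ in the sides generate a discrete group $W$, which we assume to be non-elementary. The mirrors of $W$, called \dfn{walls}, cut $\HH$ into copies of $\Delta$, called \dfn{alcoves}.

Fix positive numbers $p_1,\dots,p_n$ with sum $1$. The \dfn{reduced random walk} begins in $\Delta$. At each step, it selects the $i$th side of its current alcove with probability $p_i$, and it passes through that side unless it has crossed the same wall before. The walk converges almost surely to a point $\zeta$ of $\Rb=\R\cup\{\infty\}$. This article is about the function $F_\zeta(x)=\Pr[\zeta\le x]$.

\subsection{Previous research}
Lam \cite{Lam} introduced the reduced random walk and analyzed it in affine Weyl groups. He expressed the law of its limiting direction in terms of finite Markov chains, one of which is built from the Shi arrangement.

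Defant and Lee \cite{DL} considered hyperbolic triangle groups with $p_1=p_2=p_3=1/3$. They proved that $\zeta$ exists and that its law is the only solution of a stationarity equation. Their main theorem \cite[Theorem~8.1]{DL} solves this equation for the $(2,3,\infty)$ triangle group $PGL_2(\Z)$, by means of a recursively defined \dfn{interrobang function} $\interro\colon[0,1]\to[0,3/8]$. It shows that, for this group, $F_\zeta$ is continuous and strictly increasing, is dyadic at rational numbers, and is rational at quadratic irrationals. They conjectured that some dyadic rational has an irrational preimage under $\interro$, and even that $\interro^{-1}(1/8)$ is transcendental \cite[Conjectures~7.16 and~7.17]{DL}.

The model for these arithmetic properties is Minkowski's question-mark function \cite{Salem}, which Letac and Piccioni \cite{LP} found in the limit law of an ordinary random walk on $PSL_2(\Z)$. Versions of it for other continued fractions and for Hecke groups appear in \cite{BL,Panti}. For ordinary finitely supported random walks on cocompact groups, limit laws are much harder to describe; even their singularity was established in general only recently \cite{Benard,KT}.

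\subsection{Results}
Our main result (Theorem~\ref{thm:main}) extends the theorem of Defant and Lee from one group and one step distribution to all $\Delta$ and all $p_1,\dots,p_n$. Let $\sigma_i$ be the map that folds $\Rb$ along the $i$th side of $\Delta$ onto the half that faces $\Delta$. We will see that, up to an additive constant,
\[
p_1F_\zeta(\sigma_1(x))+\dots+p_nF_\zeta(\sigma_n(x))
\]
is an explicit step function, and we will solve this equation by a geometrically convergent series. The function $F_\zeta$ is always continuous, and it is strictly increasing when $\Delta$ has finite area. If $x$ and $y$ are hyperbolic or parabolic fixed points of $W$, then $F_\zeta(y)-F_\zeta(x)\in\Q(p_1,\dots,p_n)$. For $PGL_2(\Z)$, the real fixed points of these types are exactly the rationals and the quadratic irrationals.

Suppose next that $\Delta$ is a triangle of finite area with an ideal vertex at $\infty$ and that the steps are uniform. Then $F_\zeta$ maps the orbit $W\infty$ into the dyadic rationals in $[0,1)$. We prove that it reaches all of them if and only if $\Delta$ has a second ideal vertex (Theorem~\ref{thm:onto}). The case $PGL_2(\Z)$ is \cite[Conjecture~7.16]{DL}. In that case, we count the attained dyadic rationals with each denominator exactly, and we show that $\interro^{-1}(1/8)$ and $\interro^{-1}(1/4)$ are irrational (Theorem~\ref{thm:count}). We do not settle the transcendence conjecture, but Section~\ref{subsec:trans} contains two results that bear on it.

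One part of the story needs no hyperbolic geometry. In any Coxeter group of finite rank, the probability that the walk crosses a given finite set of walls is a rational function of $p_1,\dots,p_n$ (Theorem~\ref{thm:coxeter}).

\subsection{Outline}
Section~\ref{sec:coxeter} treats general Coxeter groups, and Section~\ref{sec:polygon} sets up the geometry. In Section~\ref{sec:limit}, we construct $\zeta$ and show that its law has no atoms. Section~\ref{sec:decay} proves the estimate that makes our series converge, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:triangle} specializes to triangle groups, and Section~\ref{sec:interro} concerns the interrobang function.

\section{Wall-crossing probabilities in a Coxeter group}\label{sec:coxeter}

We refer to \cite{BB} for background. Let $(W,S)$ be a Coxeter system with $S=\{s_1,\dots,s_n\}$, length function $\ell$, and set of reflections $T$. The \dfn{inversion set}
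\[
N(w)=\{t\in T\mid \ell(tw)<\ell(w)\}
\]
has $\ell(w)$ elements, and $N(u)\subseteq N(v)$ whenever $\ell(v)=\ell(u)+\ell(u^{-1}v)$. For $s\in S$ and $t\in T\setminus\{s\}$, we have
\begin{equation}\label{eq:inversion}
t\in N(w)\iff sts\in N(sw).
\end{equation}
The \dfn{Demazure product} $\star$ is the associative operation on $W$ for which $s\star w$ is the longer of $w$ and $sw$, and $w\star s$ is the longer of $w$ and $ws$. It satisfies $N(u)\subseteq N(u\star w)$.

Let $i_1,i_2,\dots$ be independent random indices with $\Pr[i_m=i]=p_i>0$. The \dfn{reduced random walk} is $u_m=s_{i_1}\star\dots\star s_{i_m}$. The increasing union $N_\infty=\bigcup_m N(u_m)$ records the walls that it crosses.

A reflection $t$ \dfn{dominates} a reflection $t'$ if every inversion set containing $t$ contains $t'$. In that case $t'\in N(t)$. Let $\Sigma_d$ be the set of reflections that dominate at most $d$ reflections other than themselves. Then $S\subseteq\Sigma_0$ and $T=\bigcup_d\Sigma_d$. The following theorem is due to Brink and Howlett for $d=0$, and to Fu and Dyer in general.

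\begin{theorem}[\cite{BH,Fu}; see also \cite{DH}]\label{thm:small}
The set $\Sigma_d$ is finite for every $d\ge0$.
\end{theorem}

Write $\Sigma_d(w)=N(w)\cap\Sigma_d$. The next lemma is the known transition rule for the associated automata \cite{BH,DH,HNW}. We include its short proof.

\begin{lemma}\label{lem:automaton}
If $s\in S$ and $s\notin N(w)$, then $\Sigma_d(sw)=(\{s\}\cup s\Sigma_d(w)s)\cap\Sigma_d$.
\end{lemma}

\begin{proof}
By \eqref{eq:inversion}, we have $N(sw)=\{s\}\cup sN(w)s$. So it suffices to show that if $t\in N(w)$ and $sts\in\Sigma_d$, then $t\in\Sigma_d$. Suppose that $t$ dominates $t'$. Both lie in $N(w)$, so neither equals $s$, and \eqref{eq:inversion} shows that $sts$ dominates $st's$. Hence $t$ dominates no more reflections than $sts$ does.
\end{proof}

It follows that there are maps $\varphi_1,\dots,\varphi_n$ from the finite set $\Omega_d=\{\Sigma_d(w)\mid w\in W\}$ to itself with $\varphi_i(\Sigma_d(w))=\Sigma_d(s_i\star w)$. They will play the role that the Shi arrangement plays in \cite{Lam}.

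\begin{theorem}\label{thm:coxeter}
The Markov chain on $\Omega_d$ that applies $\varphi_i$ with probability $p_i$ has a unique stationary distribution, which is the law of $N_\infty\cap\Sigma_d$. Consequently, for all finite sets $T_1\subseteq T_2\subseteq T$, the probability $\Pr[N_\infty\cap T_2=T_1]$ is a rational function of $p_1,\dots,p_n$ with rational coefficients.
\end{theorem}

\begin{proof}
We use coupling from the past \cite{Letac,PW}. Choose $v\in W$ with $\Sigma_d(v)$ maximal under inclusion. Then $\Sigma_d(v\star w)=\Sigma_d(v)$ for all $w$, so the composition of the $\varphi_i$ along a reduced word for $v$ is a constant map. Almost surely, this word occurs as a consecutive block of $i_1,i_2,\dots$. Hence $\varphi_{i_1}\circ\dots\circ\varphi_{i_m}$ is constant for large $m$. Evaluating it at $\emptyset$ shows that its value is $\Sigma_d(u_m)$, which eventually equals $N_\infty\cap\Sigma_d$.

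Let $X$ be independent of the indices and have a stationary law $\pi$. Then $\varphi_{i_1}\circ\dots\circ\varphi_{i_m}(X)$ has law $\pi$ for every $m$, so $N_\infty\cap\Sigma_d$ has law $\pi$. By this uniqueness, replacing one of the stationarity equations with the normalization of $\pi$ gives a nonsingular linear system. Choose $d$ with $T_2\subseteq\Sigma_d$ and apply Cramer's rule.
\end{proof}

\section{Hyperbolic polygon groups}\label{sec:polygon}

\subsection{Walls and arcs}
From now on, $\Delta\subseteq\HH$ is an open convex polygon whose sides lie on lines $L_1,\dots,L_n$. Any two sides that meet in $\HH$ form an angle $\pi/m$ for some integer $m\ge2$. Let $s_i$ be the reflection in $L_i$, and let $W=\langle s_1,\dots,s_n\rangle$.

We use the following classical facts \cite[Section~7.1]{Ratcliffe}. The group $W$ is discrete, and it is a Coxeter group with simple reflections $s_1,\dots,s_n$. Its walls form a locally finite family, and the components of their complement are the alcoves $w\Delta$. If we identify each reflection with its wall, then $N(w)$ is the set of walls separating $\Delta$ from $w\Delta$.

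Fix $z_0\in\Delta$. The \dfn{limit set} $\Lambda\subseteq\Rb$ is the set of accumulation points of $Wz_0$. We assume that $W$ is \dfn{non-elementary}, meaning that $\Lambda$ is infinite. If $\Delta$ has finite area, then $\Lambda=\Rb$.

We measure distances in $\Hb=\HH\cup\Rb$ with the Euclidean metric of the disk model centered at $z_0$. For a wall $L$, let $H_L\subseteq\Hb$ be the closure of the side of $L$ that does not contain $\Delta$. Let $\epsilon_1\ge\epsilon_2\ge\cdots$ be the diameters of the sets $H_L$, listed with multiplicity. Local finiteness gives $\epsilon_k\to0$. Thus
\begin{equation}\label{eq:shadow}
H(w)=\bigcap_{L\in N(w)}H_L\quad\text{has diameter at most }\epsilon_{\ell(w)}\qquad(w\neq1).
\end{equation}

Let $A_i\subseteq\Rb$ be the open arc whose closure is $H_{L_i}\cap\Rb$. For $x\in\Rb$, put
\[
D(x)=\{i\mid x\in A_i\},\qquad q(x)=1-\sum_{i\in D(x)}p_i .
\]
If $v\Delta$ has a point close enough to $x$, then $s_i\in N(v)$ for all $i\in D(x)$. No inversion set in an infinite Coxeter group contains all of $S$, so $q(x)\ge\min_ip_i>0$.

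\subsection{Descending words}
The following definition is our substitute for continued fractions.

\begin{definition}
Let $x\in\Rb$, and let $\jj=(j_1,\dots,j_k)$ be a word of length $|\jj|=k\ge0$. Put $x_0=x$ and $x_r=s_{j_r}x_{r-1}$. We call $\jj$ a \dfn{descending word} from $x$ to $x_k$ if $j_r\in D(x_{r-1})$ for $1\le r\le k$. We write $w_\jj=s_{j_1}\cdots s_{j_k}$, so that $x_k=w_\jj^{-1}x$. Let $O(x)$ be the set of points that can be reached from $x$ by descending words.
\end{definition}

\begin{lemma}\label{lem:descending}
Let $\jj$ be a descending word from $x$. There is a neighborhood $U$ of $x$ in $\Hb$ such that $\ell(v)=|\jj|+\ell(w_\jj^{-1}v)$ whenever $v\Delta$ meets $U$. Moreover, $\ell(w_\jj)=|\jj|$, and $x\in H_L$ for all $L\in N(w_\jj)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of $z\in\Hb$ such that, for every $r$, the point $s_{j_{r-1}}\cdots s_{j_1}z$ is in the interior of $H_{L_{j_r}}$ relative to $\Hb$. This is an open set containing $x$. If $z\in U\cap v\Delta$, then $L_{j_r}$ separates $s_{j_{r-1}}\cdots s_{j_1}v\Delta$ from $\Delta$. So each successive multiplication lowers the length by $1$, which proves the first claim. The triangle inequality now forces $\ell(w_\jj)=|\jj|$. Hence $N(w_\jj)\subseteq N(v)$, and $z\in H_L$ for all $L\in N(w_\jj)$. The union of the alcoves is dense in $\Hb$, so we may let $z$ tend to $x$.
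\end{proof}

Call $x\in\Rb$ \dfn{special} if it is fixed by an element of $W$ of infinite order. Equivalently, it is fixed by a hyperbolic or parabolic element of $W$. The set of special points is $W$-invariant. The next lemma is an analogue of Lagrange's theorem on periodic continued fractions.

\begin{lemma}\label{lem:lagrange}
If $x$ is special, then $O(x)$ is finite. If there is a nonempty descending word from $x$ to itself, then $x$ is special.
\end{lemma}

\begin{proof}
Let $x$ be special, and choose a hyperbolic or parabolic $g\in W$ with $gx=x$ and $g^hz_0\to x$ as $h\to\infty$. The group $W$ is word-hyperbolic, since it has a finite-index subgroup that is free or is a closed hyperbolic surface group. In a word-hyperbolic group, the powers of an element of infinite order form a quasi-geodesic. Hence there is a constant $R$ such that every geodesic of the Cayley graph joining two powers of $g$ stays within distance $R$ of $\langle g\rangle$ \cite[III.$\Gamma$.3.10 and III.H.1.7]{BrH}.

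Let $\jj$ be a descending word from $x$. By Lemma~\ref{lem:descending}, $w_\jj$ lies on a geodesic from $1$ to $g^h$ when $h$ is large. So $\ell(w_\jj^{-1}g^{h'})\le R$ for some $h'\in\Z$. This leaves only finitely many possibilities for $w_\jj^{-1}x=w_\jj^{-1}g^{h'}x$.

If $\jj$ is a nonempty descending word from $x$ to $x$, then so are its powers. Lemma~\ref{lem:descending} gives $\ell(w_\jj^h)=h|\jj|$, so $w_\jj$ has infinite order. It also fixes $x$.
\end{proof}

\section{The limit of the walk}\label{sec:limit}

Following \cite{DL}, define the \dfn{one-way reflection} $\tau_i\colon\Hb\to\Hb$ to be the identity on $H_{L_i}$ and to be $s_i$ elsewhere. It is continuous, and $\tau_i(wz)=(s_i\star w)z$ for $z\in\Delta$. For triangles with uniform steps, the convergence and uniqueness in the next proposition are \cite[Theorems~4.2, 4.4, and~5.1]{DL}. We obtain uniqueness from Letac's principle \cite{Letac}.

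\begin{proposition}\label{prop:limit}
Almost surely, $u_mz_0$ converges to a point $\zeta\in\Lambda$. The law $\mu$ of $\zeta$ has support $\Lambda$, and it is the only probability measure on $\Rb$ such that
\begin{equation}\label{eq:stationary}
\mu=\sum_ip_i(\tau_i)_*\mu .
\end{equation}
Moreover, $\mu(H_L)>0$ for every wall $L$.
\end{proposition}

\begin{proof}
Since $W$ is infinite, each step increases $\ell(u_m)$ with conditional probability at least $\min_ip_i$. So $\ell(u_m)\to\infty$ almost surely. Let $\Phi_m=\tau_{i_1}\circ\dots\circ\tau_{i_m}$. For $z\in\Delta$ and $w\in W$, we have $\Phi_m(wz)=(u_m\star w)z\in H(u_m)$. By continuity, $\Phi_m(\Hb)\subseteq H(u_m)$. The compact sets $\Phi_m(\Hb)$ are nested, so by \eqref{eq:shadow} they shrink to a point $\zeta$. Thus
\begin{equation}\label{eq:backward}
\Phi_m(z)\to\zeta\quad\text{for all }z\in\Hb .
\end{equation}
Taking $z=z_0$ gives $u_mz_0\to\zeta$, so $\zeta\in\Lambda$.

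We have $\zeta=\tau_{i_1}(\zeta')$, where $\zeta'$ is the limit defined by $i_2,i_3,\dots$. This proves \eqref{eq:stationary}. If $X$ is independent of the indices and its law satisfies \eqref{eq:stationary}, then every $\Phi_m(X)$ has that law. By \eqref{eq:backward}, so does $\zeta$.

Each wall $L$ belongs to $N_\infty$ with positive probability, and then $\zeta\in H_L$. Finally, let $x\in\Lambda$, and choose distinct $w_h\in W$ with $w_hz_0\to x$. The point $w_hz_0$ lies in a set $H_L$ of diameter at most $\epsilon_{\ell(w_h)}$. So every neighborhood of $x$ contains some $H_L$ and has positive measure.
\end{proof}

\begin{proposition}\label{prop:atomless}
The measure $\mu$ has no atoms.
\end{proposition}

\begin{proof}
Suppose that $\mu(\{x\})>0$. Consider the Markov chain on $\Rb$ that applies $\tau_i$ with probability $p_i$, and let $Y$ be the set of points that it can reach from $x$. Since $\mu$ is stationary, the Poincar\'e recurrence theorem shows that the chain started at $x$ almost surely returns to $x$ infinitely often. Hence there is a trajectory from each $y\in Y$ to $x$.

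Whenever $\tau_i(y)\ne y$, we have $\tau_i(y)=s_iy\in A_i$. So a trajectory from $y$ to $x$, read backward with its idle steps deleted, is a descending word from $x$ to $y$. Thus $Y\subseteq O(x)$. If $Y\ne\{x\}$, we obtain in the same way a nonempty descending word from $x$ to $x$, and $O(x)$ is finite by Lemma~\ref{lem:lagrange}. So $Y$ is finite in either case. Every $\tau_i$ maps $Y$ into itself, so \eqref{eq:backward} gives $\zeta\in Y$ almost surely. This is impossible, because the support of $\mu$ is infinite.
\end{proof}

\section{Decay of the descent operator}\label{sec:decay}

Since $\mu$ has no atoms, $(\tau_i)_*\mu=\one_{A_i}\cdot(\mu+(s_i)_*\mu)$. So \eqref{eq:stationary} becomes
\begin{equation}\label{eq:local}
q\cdot\mu=\sum_ip_i\one_{A_i}\cdot(s_i)_*\mu .
\end{equation}
Define the \dfn{weight} of a descending word $\jj=(j_1,\dots,j_k)$ from $x$ to be
\[
\rho_\jj(x)=\frac{p_{j_1}\cdots p_{j_k}}{q(x_0)\cdots q(x_{k-1})},
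\]
and put $\rho_\jj(x)=0$ if $\jj$ is not a descending word from $x$. Iterating \eqref{eq:local} gives
\begin{equation}\label{eq:iterated}
\mu=\sum_{|\jj|=k}\rho_\jj\cdot(w_\jj)_*\mu\qquad(k\ge0).
\end{equation}
The \dfn{descent operator} $\LL$ acts on bounded functions $f\colon\Rb\to\R$ by
\[
\LL f(x)=\sum_{i\in D(x)}\frac{p_i}{q(x)}f(s_ix),
\qquad\text{so that}\qquad
\LL^kf(x)=\sum_{|\jj|=k}\rho_\jj(x)f(w_\jj^{-1}x).
\]
With respect to the supremum norm, $\|\LL^k\|=\sup_x\LL^k\one(x)$. The operator $\LL$ need not be a contraction: its norm is $2$ for uniform steps in $PGL_2(\Z)$.

\begin{proposition}\label{prop:decay}
There are constants $C>0$ and $0<\theta<1$ such that $\|\LL^k\|\le C\theta^k$ for all $k\ge0$.
\end{proposition}

Our strategy is to compare $\LL^k\one(x)$ with the measure of a short arc around $x$. Call a point of $\Rb$ \dfn{generic} if it is not an ideal point of any wall. The generic points form a $W$-invariant set with countable complement. By Theorem~\ref{thm:small}, the ideal points of the walls in $\Sigma_0$ cut $\Rb$ into finitely many open arcs, which we call \dfn{cells}.

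\begin{lemma}\label{lem:cell}
If $y$ and $y'$ are generic points of the same cell, then $\rho_\jj(w_\jj y)=\rho_\jj(w_\jj y')$ for every word $\jj$.
\end{lemma}

\begin{proof}
For generic $y$, put $\Sigma_0(y)=\{L\in\Sigma_0\mid y\in H_L\}$. This set depends only on the cell of $y$, and it determines $D(y)$ because $S\subseteq\Sigma_0$. If $v\Delta$ has a point close enough to $y$, then $\Sigma_0(v)=\Sigma_0(y)$ and $\Sigma_0(s_iv)=\Sigma_0(s_iy)$. So by Lemma~\ref{lem:automaton}, $\Sigma_0(y)$ determines $\Sigma_0(s_iy)$ for each $i\notin D(y)$.

Now put $x_k=y$ and $x_{r-1}=s_{j_r}x_r$, so that $x_0=w_\jj y$. Since these points are generic, the condition $j_r\in D(x_{r-1})$ is equivalent to $j_r\notin D(x_r)$. By downward induction on $r$, the set $\Sigma_0(y)$ determines whether all these conditions hold and, if they do, determines every $D(x_r)$.
\end{proof}

\begin{lemma}\label{lem:null}
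There is an integer $k_0$ such that $\LL^{k_0}\one$ vanishes on every cell of $\mu$-measure zero.
\end{lemma}

\begin{proof}
Let $I$ be such a cell, so that $I\cap\Lambda=\emptyset$. Each endpoint $e$ of $I$ is fixed by a reflection $t\in W$, and $I\cup\{e\}\cup tI$ is a neighborhood of $e$. Since $t\Lambda=\Lambda$ and $\mu$ has no atoms, this neighborhood has measure zero. Hence $e\notin\Lambda$, and $I$ is at a positive distance $\delta$ from $\Lambda$.

If there is a descending word of length $k\ge1$ from $y\in I$, then by Lemma~\ref{lem:descending}, $y$ lies in a set $H_L$ of diameter at most $\epsilon_k$. This set has positive measure, so it meets $\Lambda$. Thus $\epsilon_k\ge\delta$, which bounds $k$. There are only finitely many cells, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
For generic $y$, let $I(y)$ be the cell containing $y$. By Lemma~\ref{lem:null}, there is a constant $C_0$ such that $\LL^{k_0}\one(y)\le C_0\,\mu(I(y))$ for all generic $y$.

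Let $x$ be generic, let $k\geq1$, and let $B$ be the closed ball of radius $\epsilon_k$ around $x$. Let $\jj$ be a descending word of length $k$ from $x$. By Lemma~\ref{lem:cell}, $\rho_\jj$ takes the positive value $\rho_\jj(x)$ at every generic point of $w_\jj I(w_\jj^{-1}x)$. By Lemma~\ref{lem:descending}, all these points lie in $H(w_\jj)$, as does $x$. By \eqref{eq:shadow}, they lie in $B$. So \eqref{eq:iterated} gives
\[
C_0\,\mu(B)\ \ge\ C_0\sum_{|\jj|=k}\rho_\jj(x)\,\mu(I(w_\jj^{-1}x))\ \ge\ \LL^{k+k_0}\one(x).
\]
Since $\mu$ is an atomless measure on a compact space, $\mu(B)\to0$ uniformly in $x$ as $k\to\infty$.

Now let $x$ be arbitrary. The arcs $A_i$ are open, so $D(y')\supseteq D(y)$ and $q(y')\le q(y)$ whenever $y'$ is close enough to $y$. Hence, for fixed $k$, we have $\LL^k\one(x)\le\LL^k\one(x')$ for all $x'$ close enough to $x$. We may take $x'$ generic. Therefore $\|\LL^k\|\to0$, and the decay is geometric because the norm is submultiplicative.
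\end{proof}

\section{The limiting distribution for a polygon group}\label{sec:main}

If $\infty\notin A_i$, then $A_i$ is an interval of $\R$, and we let $o_i$ be its midpoint. Here the midpoint of $(-\infty,\beta)$ is $-\infty$, and that of $(\beta,+\infty)$ is $+\infty$. If $\infty\in A_i$, put $o_i=+\infty$. Define
\[
\kappa(x)=\sum_{i\,:\,o_i<x}p_i\quad(x\in\R),\qquad
\sigma_i(x)=\begin{cases}s_ix&\text{if }x\in A_i\\ x&\text{otherwise}\end{cases}\quad(x\in\Rb).
\]
At the point $\infty\in\Rb$, we adopt the conventions $\kappa(\infty)=0$ and $F_\zeta(\infty)=0$.

\begin{theorem}\label{thm:main}
Let $W$ be a non-elementary polygon group as in Section~\ref{sec:polygon}, and let $p_1,\dots,p_n$ be any positive step probabilities. There is a unique bounded function $G\colon\Rb\to\R$ such that
\begin{equation}\label{eq:functional}
\sum_{i=1}^np_i\,G(\sigma_i(x))=\kappa(x)\qquad\text{for all }x\in\Rb .
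\end{equation}
It is given by the series
\begin{equation}\label{eq:series}
G(x)=\sum_{k\ge0}(-1)^k\sum_{(j_1,\dots,j_k)}\frac{p_{j_1}\cdots p_{j_k}\,\kappa(x_k)}{q(x_0)\,q(x_1)\cdots q(x_k)},
\end{equation}
where the inner sum is over the descending words of length $k$ from $x$. The series converges absolutely and uniformly at a geometric rate. The distribution function of the limit of the reduced random walk is
\[
F_\zeta(x)=G(x)-G(\infty),
\]
and $G(\infty)=0$ if $\infty$ is in the closure of $\Delta$. Furthermore:
\begin{enumerate}[(i)]
\item $F_\zeta$ is continuous on $\R$, and it is strictly increasing if $\Delta$ has finite area.
\item Suppose that $\infty$ is in the closure of $\Delta$, and let $x\in W\infty$. Then \eqref{eq:series} is a finite sum, and $F_\zeta(x)$ lies in the ring generated by the numbers $p_i/q(y)$ with $1\le i\le n$ and $D(y)\ne\emptyset$. In particular, $F_\zeta(x)$ is a dyadic rational if $n=3$ and $p_1=p_2=p_3$.
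\item If $x$ is special, then $G(x)\in\Q(p_1,\dots,p_n)$, and $G(x)$ is found by solving the finite linear system obtained by restricting \eqref{eq:functional} to $O(x)$. In particular, if the $p_i$ are rational, then $F_\zeta(y)-F_\zeta(x)$ is rational for all special $x$ and $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Propositions~\ref{prop:limit} and~\ref{prop:atomless}. Equation \eqref{eq:functional} says that $G+\LL G=\kappa/q$. By Proposition~\ref{prop:decay}, its only bounded solution is $\sum_k(-\LL)^k(\kappa/q)$, which is the series \eqref{eq:series}.

Write $F=F_\zeta$. For $x\in\R$, put
\[
\psi_i(x)=F(\sigma_i(x))-\one[o_i<x].
\]
We claim that $\psi_i$ is continuous on $\R$ and tends to $F(\sigma_i(\infty))$ as $x\to-\infty$. Since $\sigma_i$ is continuous on $\Rb$, continuity can fail only where $\sigma_i(x)=\infty$. There are three cases.

{\bf Case 1.} Suppose that $A_i$ is a bounded interval. The only real $x$ with $\sigma_i(x)=\infty$ is $o_i$. As $x$ approaches $o_i$ from the left, $s_ix\to-\infty$; from the right, $s_ix\to+\infty$. So both one-sided limits of $\psi_i$ equal $0=\psi_i(o_i)$. As $x\to-\infty$, we have $\psi_i(x)=F(x)\to0=F(\infty)$.

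{\bf Case 2.} Suppose that $A_i$ is a half-line. Then $\sigma_i(\R)\subseteq\R$ and $\sigma_i(\infty)=\infty$. For very negative $x$, the value $\psi_i(x)$ is $F(x)$ if $A_i=(\beta,+\infty)$, and it is $F(2\beta-x)-1$ if $A_i=(-\infty,\beta)$. Both expressions tend to $0$.

{\bf Case 3.} Suppose that $\infty\in A_i$. Then $\sigma_i(\Rb)\subseteq\R$, so $\psi_i=F\circ\sigma_i$ extends continuously to $\Rb$.

This proves the claim. Now consider the continuous function $\psi=\sum_ip_i\psi_i$. Let $[x,y]$ be a real interval that contains no $o_i$ and no endpoint of any $A_i$. Then $D$, $q$, and $\kappa$ are constant on $[x,y]$. For $i\in D(x)$, the reflection $s_i$ maps $[x,y]$ decreasingly onto a real interval. Therefore
\[
\psi(y)-\psi(x)=q(x)\,\mu([x,y])-\sum_{i\in D(x)}p_i\,\mu(s_i[x,y]),
\]
which is $0$ by \eqref{eq:local}. So $\psi$ is constant on $\R$. Letting $x\to-\infty$ shows that its value is $K=\sum_ip_iF(\sigma_i(\infty))$. Thus $F-K$ satisfies \eqref{eq:functional} at every point of $\Rb$, including $\infty$. Hence $G=F-K$ and $G(\infty)=-K$. If $\infty$ is in the closure of $\Delta$, then $D(\infty)=\emptyset$, so $K=0$.

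For (ii), write $x=v\infty$. Then $x$ is in the closure of $v\Delta$, so Lemma~\ref{lem:descending} shows that every descending word from $x$ has length at most $\ell(v)$. Thus the series is finite. Each term is, up to sign, a product of the factors $p_{j_r}/q(x_{r-1})$ and the factor $\kappa(x_k)/q(x_k)$. Since $\kappa(\infty)=0$, it remains to check that $D(y)\ne\emptyset$ for $y\in W\infty\setminus\{\infty\}$. Write $y=u\infty$ with $\ell(u)$ minimal, and choose $s_i\in N(u)$. Then $y\in H_{L_i}$, and $s_iy\ne y$ by minimality. So $y\in A_i$. For a triangle with uniform steps, the ring is generated by numbers from $\{1/2,1\}$.

For (iii), recall from Lemma~\ref{lem:lagrange} that $O(x)$ is finite. The operator $\LL$ acts on functions on $O(x)$ by a matrix $M$ with entries in $\Q(p_1,\dots,p_n)$. Proposition~\ref{prop:decay} gives $M^k\to0$, so $1+M$ is invertible. The restriction of $G$ to $O(x)$ is $(1+M)^{-1}(\kappa/q)$.
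\end{proof}

\begin{example}
Realize the $(2,m,\infty)$ triangle group, $3\le m<\infty$, with $A_1=(-\infty,-\cos(\pi/m))$, $A_2=(-1,1)$, and $A_3=(0,+\infty)$. Then $F_\zeta=G$, and for real $x$, equation \eqref{eq:functional} reads
\[
p_1F_\zeta\bigl(\max(x,-2\cos\tfrac{\pi}{m}-x)\bigr)+p_2F_\zeta(\sigma_2(x))+p_3F_\zeta(-|x|)=p_1+p_2\one[x>0].
\]
Here $\sigma_2(x)$ is $1/x$ if $|x|<1$ and is $x$ otherwise. For $m=3$ and uniform steps, this one equation encodes the seven-case formula of \cite[Theorem~8.1]{DL}. At $x=1/2$, for instance, it asserts that $F_\zeta(1/2)+F_\zeta(2)+F_\zeta(-1/2)=2$, and their formula gives the three values $9/16$, $31/32$, and $15/32$.
\end{example}

\section{Triangle groups with uniform steps}\label{sec:triangle}

In this section, $\Delta$ is a triangle of finite area and $p_1=p_2=p_3=1/3$. If $D(x)$ equals a fixed set $D$ throughout a Borel set $E$, then \eqref{eq:local} says that
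\begin{equation}\label{eq:uniform}
(3-|D|)\,\mu(E)=\sum_{i\in D}\mu(s_iE).
\end{equation}

\subsection{Going around a vertex}
Let $\{i,j,k\}=\{1,2,3\}$, and suppose that $L_i$ and $L_j$ meet at an angle $\pi/m>0$. Let $w_{ij}$ be the longest element of $W_{ij}=\langle s_i,s_j\rangle$, and let $C_{ij}$ be the open arc $\Rb\setminus\overline{A_i\cup A_j}$. The walls through the vertex cut $\Rb$ into the $2m$ arcs $wC_{ij}$ with $w\in W_{ij}$. On $wC_{ij}$, the set $D(x)\cap\{i,j\}$ is the set of left descents of $w$. In particular, $w_{ij}C_{ij}=A_i\cap A_j$.

\begin{lemma}\label{lem:vertex}
Suppose that $A_k$ is disjoint from $wC_{ij}$ for all $w\in W_{ij}$ with $\ell(w)\ge2$. Let $E\subseteq C_{ij}$ be a Borel set. If $w\in W_{ij}$ has $1\le\ell(w)<m$ and its reduced word ends in $s$, then $\mu(wE)=2^{1-\ell(w)}\mu(sE)$. Moreover,
\[
\mu(w_{ij}E)=2^{2-m}\bigl(\mu(s_iE)+\mu(s_jE)\bigr).
\]
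\end{lemma}

\begin{proof}
If $2\le\ell(w)<m$, then on $wE$ the set $D(x)$ consists of the first letter of $w$ alone. By \eqref{eq:uniform}, deleting that letter doubles the measure. On $w_{ij}E$, we have $D(x)=\{i,j\}$, so $\mu(w_{ij}E)=\mu(s_iw_{ij}E)+\mu(s_jw_{ij}E)$.
\end{proof}

\begin{example}
Let all three angles be $\pi/m$ with $4\le m<\infty$, and put $\gamma=\cos(\pi/m)$. In the hyperboloid model, the unit normals of $L_3$ and $s_1L_2$ have inner product $-\gamma-2\gamma^2<-1$. So $L_3$ is disjoint from $s_1L_2$, and likewise from $s_2L_1$. Hence Lemma~\ref{lem:vertex} applies. Put $\xi=\mu(s_1C_{12})=\mu(s_2C_{12})$. The lemma gives $\mu(A_1\cap A_2)=2^{3-m}\xi$, and summing over all $2m$ arcs gives $\mu(C_{12})+4\xi=1$. By symmetry, $\mu(C_{12})+\mu(A_1\cap A_2)=1/3$. Solving these equations, we find that
\[
\mu(A_1)=\frac13+\mu(A_1\cap A_2)=\frac{2^m+2}{3(2^m-2)}.
\]
For the $(4,4,4)$ triangle group, this is $3/7$.
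\end{example}

\subsection{Which dyadic rationals are attained?}
The question-mark function maps the rationals in $[0,1]$ \emph{onto} the dyadic rationals in $[0,1]$. We now determine when $F_\zeta$ has the corresponding property. Note that $F_\zeta\colon\Rb\to[0,1)$ is a bijection.

\begin{theorem}\label{thm:onto}
Suppose that $\infty$ is an ideal vertex of $\Delta$.
\begin{enumerate}[(i)]
\item If $\Delta$ has another ideal vertex, then $F_\zeta(x)$ is a dyadic rational if and only if $x\in W\infty$, and $F_\zeta(x)$ is rational if and only if $x$ is special.
\item If $\Delta$ has no other ideal vertex, then infinitely many dyadic rationals in $[0,1)$ lie outside $F_\zeta(W\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $F=F_\zeta$. In (i), the ``if'' directions follow from Theorem~\ref{thm:main}. For the converses, number the sides so that $L_3$ joins two ideal vertices. Then $A_3$ is disjoint from $A_1$ and $A_2$. Multiplying \eqref{eq:functional} by $3$ gives
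\begin{equation}\label{eq:modone}
(3-|D(x)|)F(x)+\sum_{i\in D(x)}F(s_ix)\equiv0\pmod1 .
\end{equation}
We claim that if $x$ is not a vertex of $\Delta$, then some nonempty descending word leads from $x$ to a point $x'$ with $F(x')\equiv(-2)^hF(x)$ for some $h\ge1$. Since $D(x)\ne\emptyset$, there are two cases.

{\bf Case 1.} Suppose that $D(x)=\{i\}$. By \eqref{eq:modone}, we may take $x'=s_ix$ and $h=1$.

{\bf Case 2.} Suppose that $D(x)=\{1,2\}$. Then $L_1$ and $L_2$ meet at an angle $\pi/m>0$, and $x=w_{12}y$ with $y\in C_{12}=A_3$. For $w\in W_{12}\setminus\{1\}$, the set $D(wy)$ is the set of left descents of $w$. So $m-1$ applications of Case~1 give
\[
(-2)^{m-1}F(s_1x)\equiv F(y)\equiv(-2)^{m-1}F(s_2x).
\]
Now \eqref{eq:modone}, used at $x$ and then at $y$, gives $(-2)^{m-1}F(x)\equiv-2F(y)\equiv F(s_3y)$. We may take $x'=s_3y$ and $h=m-1$.

Iterate $x\mapsto x'$, stopping if a vertex of $\Delta$ is reached. If $F(x)$ is dyadic, then its denominator decreases at each step, and $F$ vanishes only at $\infty$. So the process stops at a vertex $v$ with $F(v)$ dyadic. By \eqref{eq:modone}, we have $3F(v)\in\Z$. Hence $F(v)=0$, so $v=\infty$ and $x\in W\infty$. If $F(x)$ is rational, then only finitely many values of $F$ occur, so the process stops or revisits a point. Ideal vertices are special, and so is a revisited point, by Lemma~\ref{lem:lagrange}. Hence $x$ is special. This proves (i).

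For (ii), let the nonzero angles be $\pi/m$ and $\pi/m'$, where $m\ge3$ and $m'\ge2$. After renumbering the sides and making an affine change of the coordinate on $\R$, we may assume that
\[
A_1=\bigl(-\infty,-\cos\tfrac{\pi}{m}\bigr),\qquad A_2=(-1,1),\qquad A_3=\bigl(\cos\tfrac{\pi}{m'},+\infty\bigr).
\]
(A change that reverses orientation replaces the values of $F$ on $\R$ with those of $1-F$, which does not affect the claim.) Then $C_{23}=(-\infty,-1)$ and $s_2C_{23}=(-1,0)$, while $A_1\subseteq(-\infty,0)$. Similarly, $C_{12}=(1,+\infty)$ and $s_2C_{12}=(0,1)$, while $A_3\subseteq(0,+\infty)$. So Lemma~\ref{lem:vertex} applies at both finite vertices.

Let $E_0=(-\infty,-1/\cos(\pi/m))\subseteq C_{23}$. We have $D(x)=\{2\}$ on $s_2E_0$ and $D(x)=\{3\}$ on $s_3E_0$. So every Borel set $E\subseteq E_0$ satisfies $\mu(s_2E)=\mu(s_3E)=\mu(E)/2$. By Lemma~\ref{lem:vertex},
\[
\mu(w_{23}E)=2^{2-m'}\mu(E)\qquad\text{and}\qquad\mu(s_2w_{23}E)=2^{1-m'}\mu(E).
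\]
Let $E_1=s_2w_{23}E_0\subseteq s_2(A_2\cap A_3)\subseteq C_{12}$. The last display shows that $\mu(s_2E)=2\mu(E)$ for every Borel set $E\subseteq E_1$. Since $D(x)=\{1\}$ on $s_1C_{12}$, we also have $\mu(s_1E)=\mu(E)/2$. A second application of Lemma~\ref{lem:vertex} gives
\[
\mu(w_{12}E)=5\cdot2^{1-m}\mu(E)\qquad(E\subseteq E_1).
\]
If $E$ is an interval with endpoints in $W\infty$, then $\mu(E)\in\Z[1/2]$ by Theorem~\ref{thm:main}(ii). So the values of $F$ on $W\infty\cap w_{12}E_1$ lie in a single coset of $5\Z[1/2]$ in $\Z[1/2]$. Each of the other four cosets is dense in $\R$, so it has infinitely many points in the open interval $F(w_{12}E_1)$. Since $F$ is injective, none of these points is in $F(W\infty)$.
\end{proof}

\section{The interrobang function}\label{sec:interro}

For $PGL_2(\Z)$, Theorem~\ref{thm:onto}(ii) can be made exact. By \cite[Lemma~7.6 and Theorem~7.13]{DL}, the interrobang function is an increasing homeomorphism $\interro\colon[0,1]\to[0,3/8]$ such that, for all $y\in[0,1]$ and all integers $a\ge2$,
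\begin{equation}\label{eq:interro}
\interro\Bigl(\frac1{a+y}\Bigr)=\frac{1-2\,\interro(y)}{4^a},\qquad
\interro\Bigl(\frac1{1+y}\Bigr)=\frac38-\frac34\,\interro(y)-\frac12\,\interro\Bigl(\frac y{1+y}\Bigr).
\end{equation}
It is the restriction of $F_\zeta-1/2$ to $[0,1]$. We will work with $J=1-2\,\interro$, which takes values in $[1/4,1]$.

\subsection{Denominators}
A \dfn{block} $(k,a)$, where $k\ge0$ and $a\ge2$, is the string of partial quotients consisting of $k$ ones followed by $a$. Let $f_{k,a}(y)=[0;1,\dots,1,a+y]$, with $k$ ones, be the result of prepending this block to $y$. Define integers $b_k$ and $c_k$ by
\begin{align*}
b_0&=1,& b_1&=1,& b_{k+1}&=4^{k+1}-3b_k+b_{k-1},\\
c_0&=2,& c_1&=7,& c_{k+1}&=3c_k+c_{k-1}.
\end{align*}

\begin{lemma}\label{lem:block}
For every block $(k,a)$ and every $y\in[0,1]$, we have
\[
4^kJ(f_{k,a}(y))=b_k-(-1)^kc_k\,4^{-a}J(y).
\]
\end{lemma}

\begin{proof}
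Put $y_k=f_{k,a}(y)$ and $t=4^{-a}J(y)$. By \eqref{eq:interro}, we have $\interro(y_0)=t$. Since $y_0/(1+y_0)=1/(a+1+y)$, we also have $\interro(y_1)=3/8-3t/4-t/8$. These give the cases $k=0$ and $k=1$. For $k\ge1$, we have $y_k/(1+y_k)=1/(2+y_{k-1})$, so \eqref{eq:interro} gives
\[
J(y_{k+1})=1-\tfrac34J(y_k)+\tfrac1{16}J(y_{k-1}).
\]
Multiply by $4^{k+1}$ and use induction.
\end{proof}

Let $\nu$ denote the $2$-adic valuation. The sequence $(c_k)$ begins
\[
2,\ 7,\ 23,\ 76,\ 251,\ 829,\ 2738,\ 9043,
\]
so $c_{k+6}\equiv5c_k\pmod 8$ by induction. Hence $\nu(c_k)$ repeats the pattern $1,0,0,2,0,0$.

\begin{theorem}\label{thm:count}
Let $x\in(0,1)$ be rational. Write its continued fraction with last partial quotient at least $2$, and split it into blocks $(k_1,a_1),\dots,(k_r,a_r)$. Then the denominator of $\interro(x)$ in lowest terms is $2^{h(x)+1}$, where
\[
h(x)=\sum_{j=1}^r\bigl(2k_j+2a_j-\nu(c_{k_j})\bigr)\ge3 .
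\]
In particular, $\interro^{-1}(1/8)$ and $\interro^{-1}(1/4)$ are irrational.

For $h\ge3$, there are $3\cdot2^{h-3}$ fractions in $(0,3/8)$ with denominator $2^{h+1}$ in lowest terms. The number $R_h$ of them whose preimage under $\interro$ is rational satisfies
\[
1+\sum_{h\ge3}R_hz^h=\frac{(1-z^2)(1-z^{12})}{1-z^2-z^3-z^6-2z^8-2z^{12}}.
\]
Consequently, $R_h\sim C\lambda^h$ for constants $C>0$ and $\lambda\approx1.465$, so the proportion with rational preimage tends to zero exponentially.
\end{theorem}

\begin{proof}
Suppose that $J(y)$ is rational with $\nu(J(y))\le0$. Then $\nu(c_k4^{-a}J(y))\le-2<\nu(b_k)$, so Lemma~\ref{lem:block} gives
\[
\nu\bigl(J(f_{k,a}(y))\bigr)=\nu(J(y))-\bigl(2k+2a-\nu(c_k)\bigr).
\]
The amount subtracted is at least $3$. Starting from $J(0)=1$, we find that $J(x)$ is dyadic with $\nu(J(x))=-h(x)$. So $\interro(x)=(1-J(x))/2$ has denominator $2^{h(x)+1}\ge16$, and it is neither $1/8$ nor $1/4$.

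The rationals in $[0,1)$ correspond bijectively to the finite sequences of blocks. Since $\interro$ is injective, the generating function is $1/(1-B(z))$, where
\[
B(z)=\sum_{a\ge2}\sum_{k\ge0}z^{2a+2k-\nu(c_k)}
=\frac{z^4}{1-z^2}\cdot\frac{z^{-1}+z^2+2z^4+z^8+z^{10}}{1-z^{12}}.
\]
This simplifies to the stated formula. The equation $z^2+z^3+z^6+2z^8+2z^{12}=1$ has a simple positive root $1/\lambda\approx0.6826$. Because the coefficients on the left are nonnegative and both $z^2$ and $z^3$ occur, all other roots have larger modulus. The asymptotic formula follows.
\end{proof}

\subsection{On the transcendence conjecture}\label{subsec:trans}
We have not been able to prove that $\interro^{-1}(1/8)$ is transcendental, or even that it is not quadratic. The next proposition shows that the fact that $1/8$ is dyadic cannot be enough.

\begin{proposition}
The set of quadratic irrationals $x$ for which $\interro(x)$ is a dyadic rational is dense in $[0,1]$.
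\end{proposition}

\begin{proof}
Let $y=[0;\overline{2,2,3}]$. Lemma~\ref{lem:block} gives $J(y)=1-\frac18+\frac1{64}-\frac1{2048}J(y)$, so $J(y)=608/683$. Running the recurrence for $c_k$ modulo $683$ shows that $683$ divides $c_{442}$. (For a check by hand, one has $c_{k+38}\equiv197c_k-c_{k-38}$, and the residues of $c_{24},c_{62},\dots,c_{442}$ are $303$, $119$, $601$, $119$, $303$, $151$, $75$, $281$, $642$, $521$, $228$, $0$.) By Lemma~\ref{lem:block}, $J(f_{442,3}(y))$ is dyadic. It remains dyadic when further blocks are prepended, and every finite string of partial quotients is an initial segment of a sequence of blocks.
\end{proof}

On the other hand, preimages of rational numbers have atypical continued fractions.

\begin{proposition}\label{prop:growth}
Let $x=[0;a_1,a_2,\dots]$ be irrational, and suppose that $J(x)$ is rational with denominator $Q$. Then $a_N\le N+\log_4Q$ for all $N\ge1$. In particular, the partial quotients of $\interro^{-1}(1/8)$ satisfy $a_N\le N+1$.
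\end{proposition}

\begin{proof}
We may assume that $a_N\ge2$. Then $a_1,\dots,a_N$ splits into blocks, with $k_1,\dots,k_r$ ones respectively. Let $y=[0;a_{N+1},a_{N+2},\dots]$. Solving the identity of Lemma~\ref{lem:block} for its last term, one block at a time, shows that $4^{-a_N}J(y)$ is a rational number whose denominator divides $Qc_{k_1}\cdots c_{k_r}$. This product is at most $4^NQ$, because $c_k\le4^{k+1}$. Since $0<J(y)\le1$, we conclude that $4^{a_N}\le4^NQ$.
\end{proof}

By the Borel--Bernstein theorem \cite[Theorem~30]{Khinchin}, almost every real number satisfies $\limsup_Na_N/N=\infty$. Algebraic numbers of degree at least $3$ are expected to behave in the same way, although this is not known for any of them. If they do, then $\interro^{-1}(1/8)$ is either quadratic or transcendental.

\end{document}
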